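\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{axiomM}{Axiom (M)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\rmx{\mathrm{x}}
\newcommand{\Dtwo}{\boldsymbol{\Delta}^1_2}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}

\title[Nonnegative cross-curvature on spaces of measures]{Nonnegative cross-curvature on spaces of measures:\\ A short proof and the axiom it requires}
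\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonnegative cross-curvature (NNCC) is a convexity property of cost functions. The main theorem of L\'eger, Todeschi and Vialard states that a lower semi-continuous cost on Polish spaces, under mild bounds, is NNCC if and only if its optimal transport cost is. We give a short proof, in which the passage to measures takes one selection and one expectation. The proof uses only the usual axioms ZFC when the cost is continuous or the second space is $\sigma$-compact. In full generality it uses the axiom that $\Dtwo$ sets are Lebesgue measurable. We show that no proof can avoid this axiom, since the theorem implies it, already for costs with values in $\{0,1\}$. The unrestricted theorem is therefore independent of ZFC, and its original proof has a gap at the measurable selection step.
\end{abstract}

\maketitle

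\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Cross-curvature goes back to the work of Ma, Trudinger and Wang on the smoothness of optimal transport maps \cite{MTW}. Kim and McCann identified it as a curvature, and expressed its nonnegativity as the convexity of differences of costs along certain curves \cite{KM10,KM12}. L\'eger, Todeschi and Vialard \cite{LTV} turned this convexity into a definition that needs no derivatives. The resulting \emph{NNCC spaces} have since been used in the study of gradient flows and dissipative evolutions \cite{AFSS,CHS}. The main theorem of \cite{LTV} says that a space is NNCC exactly when its Wasserstein space is. The goal of this paper is to prove that theorem by a short argument, from the weakest set-theoretic hypothesis under which it holds.

\subsection{Lifting curvature to measures}

Curvature inequalities are usually lifted to measures by gluing optimal plans and integrating. Ambrosio, Gigli and Savar\'e showed in this way that the quadratic Wasserstein space over a Hilbert space is positively curved \cite[Section 7.3]{AGS}, and Sturm treated nonnegatively curved base spaces \cite[Proposition 2.10]{Sturm}; see \cite{BMNN} for a recent approach by submetries. Over $\R^n$, Matthes and Plazotta \cite{MP} observed the inequality that defines NNCC along the generalized geodesics of \cite{AGS}.

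The only proof we know for general costs is that of \cite{LTV}.\footnote{Numbers refer to the arXiv version of \cite{LTV} in which the equivalence is Theorem 1.5.} It introduces lifted c-segments and constructs them by a measurable selection, for which the cost is approximated by continuous costs and Egorov's theorem is applied. It then uses a coupling extension lemma, a second selection to find a test measure at finite cost, and a separate treatment of infinite values. The converse needs a third selection.

\subsection{Measurable selections}

The NNCC inequality has to hold at \emph{every} test point. For a lower semi-continuous cost, the points that satisfy it thus form a coanalytic set, which need not be Borel. It is classical that measurable selection from such sets depends on the axioms of set theory. Dependence on these axioms has also been found for disintegrations of measures by Backs, Jackson and Mauldin \cite{BJM}, and for equilibrium selections by Levy (see the account in \cite[Section 7.2]{CD}). The axiom that matters here is the following; the terminology is recalled in Appendix~\ref{app}.

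\begin{axiomM}
Every $\Dtwo$ subset of a Polish space is universally measurable.
\end{axiomM}

It follows from Martin's axiom together with the negation of the continuum hypothesis, and it fails in G\"odel's constructible universe.

\subsection{Description of the main results}

We start from the definition of \cite{LTV}, for costs that do not take the value $-\infty$.

\begin{definition}\label{def:nncc}
Let $X,Y$ be sets and $c\colon X\times Y\to\R\cup\{+\infty\}$. The space $(X\times Y,c)$ is \emph{NNCC} if, whenever $c(x_0,y)$ and $c(x_1,y)$ are finite, there is a map $\rmx\colon[0,1]\to X$ with $\rmx(0)=x_0$ and $\rmx(1)=x_1$ such that, for all $s\in(0,1)$, $c(\rmx(s),y)$ is finite and
\begin{equation}\label{eq:nncc}
\forall z\in Y,\quad c(\rmx(s),y)-c(\rmx(s),z)\le(1-s)[c(x_0,y)-c(x_0,z)]+s[c(x_1,y)-c(x_1,z)].
\end{equation}
No regularity in $s$ is required.
\end{definition}

For Borel probability measures $\mu\in\Pc(X)$ and $\nu\in\Pc(Y)$ on Polish spaces, $\Tc_c(\mu,\nu)$ denotes the infimum of $\int c\,d\pi$ over all couplings $\pi$ of $(\mu,\nu)$. Our first result is \cite[Theorem 1.5]{LTV}, with the same hypotheses on $X$, $Y$ and $c$.

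\begin{theorem}\label{thm:main}
Assume \textup{(M)}. Let $X,Y$ be Polish spaces, and let $c\colon X\times Y\to\R\cup\{+\infty\}$ be lower semi-continuous and bounded from below, with $\sup_x\inf_y c(x,y)<+\infty$. Then
\[
(X\times Y,c)\text{ is NNCC}\quad\Longleftrightarrow\quad(\Pc(X)\times\Pc(Y),\Tc_c)\text{ is NNCC}.
\]
Axiom \textup{(M)} is not needed for $\Leftarrow$. It is not needed for $\Rightarrow$ when $c$ is continuous in its second variable or when $Y$ is $\sigma$-compact.
\end{theorem}

In particular, no extra axiom is involved for squared distances on complete separable metric spaces, or for lower semi-continuous costs on $\R^n$. Axiom (M) does not appear in \cite{LTV}, and we do not prove the unrestricted statement from ZFC alone. Our second result shows that this cannot be done.

\begin{theorem}\label{thm:necessity}
Suppose that the implication $\Rightarrow$ of Theorem~\ref{thm:main} holds for all Polish spaces $X,Y$ and all lower semi-continuous costs $c\colon X\times Y\to\{0,1\}$. Then \textup{(M)} holds.
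\end{theorem}

\begin{corollary}\label{cor:independence}
Over ZFC, the statement of \cite[Theorem 1.5]{LTV} is equivalent to \textup{(M)}. If ZFC is consistent, it neither proves nor refutes that statement.
\end{corollary}

Section~\ref{sec:points} prepares the proof with two observations. First, we fix $s$ and write \eqref{eq:nncc} with sums instead of differences. It can then be integrated with no discussion of infinite values, and it gives the required finiteness pointwise. This removes the lifted c-segments and the second selection. Second, we select directly from the set defined by this inequality. For continuous costs or $\sigma$-compact $Y$, a countable base of $Y$ shows that the set is Borel. In general it is coanalytic, and Kond\^o's theorem applies. The cost is never approximated.

In Section~\ref{sec:wasserstein} the direct implication follows by taking one expectation. A single lemma on Dirac endpoints then yields both the converse and Theorem~\ref{thm:necessity}. The gap in \cite{LTV} is located in Remark~\ref{rem:gap}.

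The choice of couplings in the direct implication is that of \cite{LTV}, in the tradition of \cite{AGS,Sturm,MP}. The lemma on Dirac endpoints extends the truncation argument of \cite[Proposition 3.19]{LTV} to an arbitrary base measure. Testing a lower semi-continuous function on a countable base is a standard device for normal integrands \cite[Chapter 14]{RW}. To our knowledge, Theorem~\ref{thm:necessity} and the example behind it are new. No result of \cite{LTV} is used, and the classical theorems that we cite are stated in Appendix~\ref{app}.

\section{A pointwise formulation of nonnegative cross-curvature}\label{sec:points}

\subsection{Intermediate points}

Adding a constant to $c$ adds the same constant to $\Tc_c$ and leaves \eqref{eq:nncc} unchanged. We therefore take all costs to be nonnegative.

\begin{definition}[$s$-points]\label{def:spoint}
Let $c\colon X\times Y\to[0,+\infty]$ and $s\in(0,1)$. A triple $(x_0,x_1,y)$ is \emph{admissible} if $c(x_0,y)$ and $c(x_1,y)$ are finite. An \emph{$s$-point} of an admissible triple is a point $x\in X$ such that $c(x,y)$ is finite and, for all $z\in Y$,
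\begin{equation}\label{eq:sum}
c(x,y)+(1-s)c(x_0,z)+s\,c(x_1,z)\le c(x,z)+(1-s)c(x_0,y)+s\,c(x_1,y).
\end{equation}
\end{definition}

Inequality \eqref{eq:sum} is \eqref{eq:nncc} with $x=\rmx(s)$. Indeed, both hold if $c(x,z)=+\infty$, and otherwise one passes between them by moving finite terms. Since Definition~\ref{def:nncc} imposes no relation between different times, \emph{a space is NNCC if and only if every admissible triple has an $s$-point for every $s\in(0,1)$}. This applies to $\Tc_c$ as well as to $c$.

\subsection{Measurable choice of intermediate points}

From now on $X,Y$ are Polish spaces and $c\colon X\times Y\to[0,+\infty]$ is lower semi-continuous. We write $\Gamma$ for the Borel set of admissible triples, and $c(x,U)=\inf_{z\in U}c(x,z)$ for $U\subset Y$. The following condition can replace (M).

\begin{assumption}\label{hyp:borel}
For every open set $U\subset Y$, the function $c(\cdot,U)$ is Borel.
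\end{assumption}

It covers the two cases named in Theorem~\ref{thm:main}. If $c$ is continuous in its second variable, the infimum can be taken over a countable dense subset of $U$. If $Y$ is $\sigma$-compact, $U$ is a countable union of compact sets $K$, and each $c(\cdot,K)$ is lower semi-continuous.

\begin{lemma}[Selection of $s$-points]\label{lem:selection}
Let $(X\times Y,c)$ be NNCC and $s\in(0,1)$. Under either Assumption~\ref{hyp:borel} or \textup{(M)}, there is a universally measurable map $\Lambda\colon\Gamma\to X$ that sends each triple to one of its $s$-points.
\end{lemma}

\begin{proof}
Let $R\subset\Gamma\times X$ be the set of $(x_0,x_1,y,x)$ such that $x$ is an $s$-point of $(x_0,x_1,y)$. Its projection is all of $\Gamma$.

Suppose that Assumption~\ref{hyp:borel} holds, and fix a countable base of $Y$. Then \eqref{eq:sum} holds for all $z$ if and only if, for all $U$ in the base,
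\begin{equation}\label{eq:base}
c(x,y)+(1-s)c(x_0,U)+s\,c(x_1,U)\le c(x,U)+(1-s)c(x_0,y)+s\,c(x_1,y).
\end{equation}
In one direction, use $c(x_i,U)\le c(x_i,z)$ in \eqref{eq:sum} and take the infimum over $z\in U$. In the other, let $U$ shrink to $z$; by lower semi-continuity, $c(\cdot,U)$ increases pointwise to $c(\cdot,z)$. Hence $R$ is Borel, and Theorem~\ref{thm:jvn} provides $\Lambda$.

Suppose instead that (M) holds. The set of $(x_0,x_1,y,x,z)$ violating \eqref{eq:sum} is Borel, so its projection along $z$ is analytic and $R$ is coanalytic. Theorem~\ref{thm:kondo} gives $\Lambda\colon\Gamma\to X$ with a coanalytic graph $G\subset R$. For a Borel set $D\subset X$, the set $\Lambda^{-1}(D)$ is the projection of $G\cap(\Gamma\times D)$, so it is $\Stwo$. Its complement $\Gamma^c\cup\Lambda^{-1}(X\setminus D)$ is $\Stwo$ for the same reason. By (M), $\Lambda^{-1}(D)$ is universally measurable.
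\end{proof}

\section{Cross-curvature of the space of measures}\label{sec:wasserstein}

\subsection{The direct implication}

A coupling is called optimal if it attains $\Tc_c$, whether or not this value is finite. Optimal couplings always exist (Theorem~\ref{thm:couplings}).

\begin{theorem}\label{thm:direct}
Let $(X\times Y,c)$ be NNCC, with $\kappa\coloneqq\sup_x\inf_yc(x,y)<+\infty$. Under either Assumption~\ref{hyp:borel} or \textup{(M)}, the space $(\Pc(X)\times\Pc(Y),\Tc_c)$ is NNCC.
\end{theorem}

\begin{proof}
Fix $s\in(0,1)$ and a triple $(\mu_0,\mu_1,\nu)$ admissible for $\Tc_c$. By gluing (Theorem~\ref{thm:couplings}), there are random elements $\xi_0,\xi_1,\eta$ such that $(\xi_i,\eta)$ is an optimal coupling of $(\mu_i,\nu)$ for $i=0,1$. Almost surely $(\xi_0,\xi_1,\eta)\in\Gamma$. With $\Lambda$ from Lemma~\ref{lem:selection}, put $\xi=\Lambda(\xi_0,\xi_1,\eta)$. We show that the law $\mu$ of $\xi$ is an $s$-point of $(\mu_0,\mu_1,\nu)$.

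Dropping the last two terms on the left of \eqref{eq:sum} and minimizing over $z$, we see that every $s$-point satisfies
\begin{equation}\label{eq:finite}
c(x,y)\le\kappa+(1-s)c(x_0,y)+s\,c(x_1,y).
\end{equation}
Hence $\Tc_c(\mu,\nu)\le\E\,c(\xi,\eta)<+\infty$.

Given $\sigma\in\Pc(Y)$, glue on a random element $\zeta$ such that $(\xi,\zeta)$ is an optimal coupling of $(\mu,\sigma)$. The definition of $\Tc_c$, inequality \eqref{eq:sum} at $z=\zeta$, and optimality give in turn
\begin{align*}
\Tc_c(\mu,\nu)+(1-s)\Tc_c(\mu_0,\sigma)+s\,\Tc_c(\mu_1,\sigma)
&\le\E\big[c(\xi,\eta)+(1-s)c(\xi_0,\zeta)+s\,c(\xi_1,\zeta)\big]\\
&\le\E\big[c(\xi,\zeta)+(1-s)c(\xi_0,\eta)+s\,c(\xi_1,\eta)\big]\\
&=\Tc_c(\mu,\sigma)+(1-s)\Tc_c(\mu_0,\nu)+s\,\Tc_c(\mu_1,\nu).\qedhere
\end{align*}
\end{proof}

\begin{remark}[General costs in ZFC]
A weaker conclusion needs neither Assumption~\ref{hyp:borel} nor (M). Fix a $\sigma$-compact set $K\subset Y$, and enlarge $R$ by requiring only \eqref{eq:finite}, and \eqref{eq:sum} for $z\in K$. The enlarged set is Borel, by \eqref{eq:base} with the $\sigma$-compact sets $U\cap K$ in place of $U$. The same proof then gives a measure $\mu$ with $\Tc_c(\mu,\nu)<+\infty$ that satisfies the last inequality for every $\sigma$ concentrated on $K$. By tightness, this covers any countable family of test measures chosen in advance.
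\end{remark}

\subsection{On the converse implication}

Here no assumption is made beyond the lower semi-continuity of $c\ge0$.

\begin{lemma}[Dirac endpoints]\label{lem:dirac}
Let $\mu$ be an $s$-point of an admissible triple $(\delta_{x_0},\delta_{x_1},\nu)$, and let $\pi$ be an optimal coupling of $(\mu,\nu)$. Then for $\pi$-almost every $(x,y)$, the triple $(x_0,x_1,y)$ is admissible and $x$ is one of its $s$-points.
\end{lemma}

\begin{proof}
Put $g=(1-s)c(x_0,\cdot)+s\,c(x_1,\cdot)$. The hypothesis says that $\int c\,d\pi$ and $\int g\,d\nu$ are finite and that
\begin{equation}\label{eq:dirac}
\forall\sigma\in\Pc(Y),\quad\int c\,d\pi+\int g\,d\sigma\le\Tc_c(\mu,\sigma)+\int g\,d\nu.
\end{equation}
In particular $c(x,y)$ and $g(y)$ are finite $\pi$-almost everywhere. For $n\in\N$, let $A_n$ be the set of $(x,y)$ for which some $z$ satisfies
\[
c(x,z)\le n\qquad\text{and}\qquad c(x,y)+g(z)>c(x,z)+g(y).
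\]
Since \eqref{eq:sum} can only fail when $c(x,z)$ is finite, it is enough to show that $\pi(A_n)=0$ for all $n$.

By Theorem~\ref{thm:jvn}, we can choose such a point $z=\tau(x,y)$ on $A_n$ in a universally measurable way. Put $\tau(x,y)=y$ outside $A_n$, and $\sigma=\tau_\#\pi$. Then
\[
c(x,y)+g(\tau(x,y))\ge c(x,\tau(x,y))+g(y)
\]
everywhere, with strict inequality on $A_n$. The right-hand side is at most $n+c(x,y)+g(y)$, so it is $\pi$-integrable. If $\pi(A_n)>0$, integration gives
\[
\int c\,d\pi+\int g\,d\sigma>\int c(x,\tau(x,y))\,d\pi+\int g\,d\nu\ge\Tc_c(\mu,\sigma)+\int g\,d\nu,
\]
contrary to \eqref{eq:dirac}.
\end{proof}

\begin{proposition}\label{prop:converse}
If $(\Pc(X)\times\Pc(Y),\Tc_c)$ is NNCC, then $(X\times Y,c)$ is NNCC.
\end{proposition}

\begin{proof}
If $(x_0,x_1,y)$ is admissible, then so is $(\delta_{x_0},\delta_{x_1},\delta_y)$, which therefore has an $s$-point $\mu$. By Lemma~\ref{lem:dirac}, $\mu$-almost every $x$ is an $s$-point of $(x_0,x_1,y)$.
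\end{proof}

Theorem~\ref{thm:direct} and Proposition~\ref{prop:converse} together prove Theorem~\ref{thm:main}.

\subsection{NNCC does not lift without Axiom (M)}

We now show that any coanalytic relation with nonempty sections describes the $s$-points of some NNCC space. As for the distance cost in \cite[Example 2.12]{LTV}, the NNCC property will be witnessed by points that depend only on the base point.

\begin{example}[Prescribing the $s$-points]\label{ex:coding}
Let $E,F$ be Polish spaces, and let $S\subset E\times F$ be a coanalytic set whose projection is all of $E$. Choose a closed set $C\subset E\times F\times\N^\N$ whose projection is $(E\times F)\setminus S$. With four new isolated points, form the Polish spaces
\[
X=\{a_0,a_1\}\sqcup(E\times F),\qquad Y=\{b_0,b_1\}\sqcup E\sqcup C.
\]
Attach to each $x\in X$ a nonempty set $N(x)\subset Y$ by
\[
N(a_i)=E\cup\{b_i\},\qquad N(t,u)=\{t\}\cup\{(t,u,v):(t,u,v)\in C\}.
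\]
By the choice of $C$, we have $N(t,u)=\{t\}$ exactly when $(t,u)\in S$. Set $c(x,y)=0$ if $y\in N(x)$, and $c(x,y)=1$ otherwise. The zero set of $c$ is the union of the two closed sets $\{a_i\}\times N(a_i)$ and of the graphs of the continuous maps $(t,u)\mapsto t$ and $(t,u,v)\mapsto(t,u)$. It is closed, so $c$ is lower semi-continuous. This cost has two further properties.

\begin{enumerate}[(i)]
\item\label{it:nncc} \emph{The space $(X\times Y,c)$ is NNCC.} For each $y\in Y$, there is a smallest set $N(x)$ containing $y$. Indeed, if $y\in E$, take $x=(y,u)\in S$, so that $N(x)=\{y\}$. If $y\notin E$, exactly one $x$ has $y\in N(x)$. For this $x$,
\[
\forall x'\in X,\ \forall z\in Y,\quad c(x,y)+c(x',z)\le c(x,z)+c(x',y).
\]
This is clear if $c(x',y)=1$, because $c(x,y)=0$. If $c(x',y)=0$, it follows from $N(x)\subset N(x')$. Averaging over $x'=x_0,x_1$ gives \eqref{eq:sum} for every $x_0$, $x_1$ and $s$.

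\item\label{it:points} \emph{For $t\in E$, the $s$-points of $(a_0,a_1,t)$ are the pairs $(t,u)$ that lie in $S$.} These pairs are $s$-points by the proof of \ref{it:nncc}. Conversely, let $x$ be an $s$-point. For any $z\in N(x)$, the right-hand side of \eqref{eq:sum} is zero, so $c(x,t)=c(a_0,z)=c(a_1,z)=0$. Thus $t\in N(x)\subset N(a_0)\cap N(a_1)=E$. This excludes $x=a_0$ and $x=a_1$, and forces $x=(t,u)\in S$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Let $A$ be a $\Dtwo$ subset of a Polish space $E$, and let $\nu\in\Pc(E)$. Write $A$ and $E\setminus A$ as the projections of coanalytic sets $S_0\subset E\times F_0$ and $S_1\subset E\times F_1$. Apply Example~\ref{ex:coding} to $F=F_0\sqcup F_1$ and $S=S_0\cup S_1$, and regard $\nu$ as a measure on $Y$.

By \ref{it:nncc} and the hypothesis, $(\Pc(X)\times\Pc(Y),\Tc_c)$ is NNCC. The admissible triple $(\delta_{a_0},\delta_{a_1},\nu)$ thus has a $\frac12$-point $\mu$. By Lemma~\ref{lem:dirac} and \ref{it:points}, an optimal coupling of $(\mu,\nu)$ is concentrated on a Borel set
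\[
D\subset\{((t,u),t):(t,u)\in S\}.
\]
Let $A_i$ be the set of $t\in E$ such that $((t,u),t)\in D$ for some $u\in F_i$. The sets $A_0\subset A$ and $A_1\subset E\setminus A$ are projections of Borel sets, hence $\nu$-measurable. Since $D\subset X\times(A_0\cup A_1)$, we have $\nu(A_0\cup A_1)=1$. So $A\setminus A_0$ is $\nu$-null, and $A$ is $\nu$-measurable.
\end{proof}

Corollary~\ref{cor:independence} follows from Theorems~\ref{thm:main}, \ref{thm:necessity} and~\ref{thm:independence}.

\begin{remark}[The selection lemma of \cite{LTV}]\label{rem:gap}
The proof of \cite[Lemma 3.3]{LTV} asserts that, for a given probability measure on $\Gamma$, the set $R$ is Borel up to a null set of triples. This is false in ZFC. In Example~\ref{ex:coding}, take $E=\{t\}$, a coanalytic set $S$ that is not Borel, and the Dirac mass at $(a_0,a_1,t)$. By \ref{it:points}, the section of $R$ over this triple is $S$.

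The closed sets used in that proof test the inequality only at points $z$ for which $(x,z)$ lies in a compact set supplied by Egorov's theorem. That compact set is chosen to carry most pairs $(x_i,y)$, which gives no control on the pairs $(x,z)$. For a continuous real-valued cost, $R$ is closed and the difficulty does not arise.
\end{remark}

\appendix

\section{Classical results}\label{app}

All spaces in this appendix are Polish.

\subsubsection*{Couplings}

\begin{theorem}[{\cite[Theorem 4.1]{Villani}, \cite[Theorem 6.10]{Kallenberg}}]\label{thm:couplings}
\leavevmode
\begin{enumerate}[(i)]
\item If $c\colon X\times Y\to[0,+\infty]$ is lower semi-continuous, the infimum defining $\Tc_c(\mu,\nu)$ is attained.
\item \textup{(Gluing.)} Let $\xi$ be a random element of $E$, and let $\pi\in\Pc(E\times F)$ have the law of $\xi$ as its first marginal. On the product of the probability space with $[0,1]$, there is a random element $\zeta$ of $F$ such that $(\xi,\zeta)$ has law $\pi$.
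\end{enumerate}
\end{theorem}

\subsubsection*{Selections}

A subset of $E$ is \emph{analytic} if it is the projection of a Borel subset of some $E\times F$, or equivalently of a closed subset of $E\times\N^\N$. It is \emph{coanalytic} if its complement is analytic, and $\Stwo$ if it is the projection of a coanalytic subset of some $E\times F$. It is $\Dtwo$ if both it and its complement are $\Stwo$. Each of these classes contains the Borel sets and is closed under finite unions and intersections, and some coanalytic sets are not Borel \cite[Sections 14 and 37]{Kechris}.

A set or a map is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure. We take probability spaces to be complete, so such maps send random elements to random elements.

\begin{theorem}[Lusin; Jankov and von Neumann {\cite[Theorems 21.10 and 18.1]{Kechris}}]\label{thm:jvn}
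Let $R\subset E\times F$ be Borel. Its projection $A\subset E$ is universally measurable, and there is a universally measurable map $A\to F$ whose graph lies in $R$.
\end{theorem}

\begin{theorem}[Kond\^o {\cite[Theorem 36.14]{Kechris}}]\label{thm:kondo}
Let $R\subset E\times F$ be coanalytic, with projection $A\subset E$. There is a map $A\to F$ whose graph is coanalytic and lies in $R$.
\end{theorem}

\subsubsection*{Axiom \textup{(M)}}

A Borel isomorphism carries any nonatomic Borel probability measure to Lebesgue measure on $[0,1]$ \cite[Theorem 17.41]{Kechris}, and it preserves the class $\Dtwo$. Since atoms do not affect measurability, (M) is equivalent to the Lebesgue measurability of all $\Dtwo$ sets of reals.

\begin{theorem}[G\"odel \cite{Godel}; Martin and Solovay \cite{MS}; Solovay and Tennenbaum \cite{ST}]\label{thm:independence}
If $V=L$, some $\Dtwo$ set of reals is not Lebesgue measurable. Under Martin's axiom and $2^{\aleph_0}>\aleph_1$, every $\Stwo$ set of reals is Lebesgue measurable. If ZFC is consistent, it is consistent with each of these two hypotheses.
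\end{theorem}

For a textbook account, see \cite[Chapters 13, 16, 25 and 26]{Jech}.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

\bibitem{AFSS} P.-C.~Aubin-Frankowski, G.~E.~Sodini and U.~Stefanelli, \emph{Evolution variational inequalities with general costs}, arXiv:2505.00559.

\bibitem{BJM} K.~Backs, S.~Jackson and R.~D.~Mauldin, \emph{CH, $V=L$, disintegration of measures, and $\Pi^1_1$ sets}, arXiv:1303.3543.

\bibitem{BMNN} M.~Bauer, F.~M\'emoli, T.~Needham and M.~Nishino, \emph{Metric geometry of Lebesgue, Wasserstein, and Gromov--Wasserstein spaces: submetries, curvature, and geodesics}, arXiv:2608.11680.

\bibitem{CD} J.~Clarke-Doane, \emph{Logical dependence of physical determinism on set-theoretic metatheory}, arXiv:2509.02567.

\bibitem{CHS} L.~Conger, F.~Hoffmann and G.~Savar\'e, \emph{Dissipative evolutions in metric spaces}, arXiv:2609.20998.

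\bibitem{Godel} K.~G\"odel, \emph{The consistency of the axiom of choice and of the generalized continuum-hypothesis}, Proc. Natl. Acad. Sci. USA 24 (1938), 556--557.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, second edition, Springer, 2002.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM10} Y.-H.~Kim and R.~J.~McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

\bibitem{KM12} Y.-H.~Kim and R.~J.~McCann, \emph{Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)}, J. Reine Angew. Math. 664 (2012), 1--27.

\bibitem{LTV} F.~L\'eger, G.~Todeschi and F.-X.~Vialard, \emph{Nonnegative cross-curvature in infinite dimensions: synthetic definition and spaces of measures}, arXiv:2409.18112.

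\bibitem{MTW} X.-N.~Ma, N.~S.~Trudinger and X.-J.~Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{MS} D.~A.~Martin and R.~M.~Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem{MP} D.~Matthes and S.~Plazotta, \emph{A variational formulation of the BDF2 method for metric gradient flows}, ESAIM Math. Model. Numer. Anal. 53 (2019), 145--172.

\bibitem{RW} R.~T.~Rockafellar and R.~J.-B.~Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{ST} R.~M.~Solovay and S.~Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem}, Ann. of Math. 94 (1971), 201--245.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

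\end{thebibliography}

\end{document}
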